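\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mU}{\mathcal U}
\newcommand{\mV}{\mathcal V}
\newcommand{\mT}{\mathcal T}
\newcommand{\p}{\partial}
\newcommand{\ch}{\mathit{ch}}
\DeclareMathOperator{\tr}{tr}

\title{The character map of a local formality morphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cattaneo, Felder and Willwacher proved that the character map of the cyclic Shoikhet--Dolgushev morphism is compatible with the Gauss--Manin connection and sends the cycle $1$ to the $A$-roof genus. We prove both statements for every universal formality morphism, by showing that all such morphisms have the same character map. We then drop universality and allow any formality morphism given by polydifferential operators on a single manifold. Compatibility still holds for all Poisson structures in dimension at most three. In any dimension it holds for Poisson structures that are regular, log symplectic, analytic and holonomic, or everywhere of rank greater than half the dimension.
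\end{abstract}

\maketitle

\section{Introduction}

A formality morphism for cyclic chains attaches to each formal Poisson structure on a manifold $M$ a \emph{character map}, from the periodic cyclic homology of the quantized algebra to the de Rham cohomology of $M$. Tsygan \cite{Ts} introduced this map and conjectured that the image of the cycle $1$ does not depend on the deformation parameter. Cattaneo, Felder and Willwacher \cite{CFW} proved this for one choice, the cyclic Shoikhet--Dolgushev morphism. They used configuration space integrals to build a homotopy that makes the character map compatible with the Gauss--Manin connection. Willwacher \cite{W2} later extended the same morphism to all operations of the Kontsevich--Soibelman operad. For the morphisms of Dolgushev, Tamarkin and Tsygan \cite{DTT1,DTT2}, compatibility with the operations of the calculus is part of the construction. In each of these works one has more than an $L_\infty$-morphism of modules. For morphisms given by graphs it is also known that the even wheel weights, which govern the zero Poisson structure, do not depend on the morphism \cite{W3}.

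Here we assume no additional homotopies. We show that for every morphism given by dimension-independent formulas, the character map is the $A$-roof genus times a canonical isomorphism (Theorem \ref{t-universal}). We then consider morphisms that are only assumed to be local, on one fixed manifold. They need not be natural, or given by graphs, or defined in any other dimension. We prove Tsygan's conjecture on the deformation parameter for all of them, for several large classes of Poisson structures (Theorem \ref{t-local}). We do not settle the case in which both the local morphism and the Poisson structure are arbitrary.

The remainder of the Introduction fixes the setting (\ref{ss-1}), reduces the problem to the image of $1$ (\ref{ss-2}), and states the results (\ref{ss-3}, \ref{ss-4}). Sections \ref{s-2} and \ref{s-3} prove Theorem \ref{t-universal}. Section \ref{s-4} proves the vanishing result behind Theorem \ref{t-local}, and Section \ref{s-5} deduces an index theorem.

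\subsection{Formality morphisms and the Gauss--Manin connection}\label{ss-1}
We follow the conventions of \cite[\S1]{CFW}. Let $M$ be connected of dimension $\nu$, and put $A=C^\infty(M)$, $T^j=\Gamma(M,\wedge^jTM)$, $\Omega^j=\Omega^j(M)$. Let $C^\bullet(A)$ be the normalized multidifferential Hochschild cochains and $C_\bullet(A)$ the normalized chains, where $C_{-n}(A)$ is defined by $\infty$-jets along the diagonal of $M^{n+1}$. The variable $u$ has degree $2$, and $PC_\bullet(A)=(C_\bullet(A)((u)),b+uB)$.

\begin{defi}
A \emph{local formality morphism} on $M$ consists of an $L_\infty$-morphism $\mU\colon T^{\bullet+1}\to C^{\bullet+1}(A)$ and an $\R[[u]]$-linear $L_\infty$-morphism of $T^{\bullet+1}$-modules
\[
\mV\colon (C_\bullet(A)[[u]],b+uB)\to(\Omega^{-\bullet}[[u]],ud).
\]
We require that all Taylor components be polydifferential operators, and that $\mU_1$ and $\mV_0|_{u=0}$ induce the Hochschild--Kostant--Rosenberg (HKR) isomorphisms.

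A \emph{universal formality morphism} assigns a local formality morphism to every manifold with a torsion-free connection. In each degree, its Taylor components are finite linear combinations of contractions of iterated covariant derivatives of the arguments and of the curvature. The combinations are the same for all manifolds and contain no factors of $\dim M$.
\end{defi}

The second notion is modelled on the universal star products of \cite{ACG}. Its standard examples are the globalizations \cite{D,W1} of morphisms given by graphs, with homotopy inverses formed using Fedosov's contraction.

A formal Poisson structure $\pi\in\hbar T^2[[\hbar]]$ gives a star product algebra $A_\hbar$ and a chain map
\[
\mV_0^\pi=\sum_{n\ge0}\frac1{n!}\mV_n(\pi,\dots,\pi)\colon
(C_\bullet(A)[[u,\hbar]],b_\star+uB)\to(\Omega^{-\bullet}[[u,\hbar]],L_\pi+ud).
\]
This is a quasi-isomorphism, since it is one modulo $u$ and $\hbar$. We put $PC_\bullet(A_\hbar)=(PC_\bullet(A)[[\hbar]],b_\star+uB)$, with homology $PH_\bullet(A_\hbar)$.

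Consider a family of star products $fg+\gamma(t)(f,g)$, polynomial in $t$ at each order in $\hbar$. A family of chains $z(t)$ is horizontal for Getzler's Gauss--Manin connection \cite{Ge} if
\begin{equation}\label{e-GM}
\dot z(t)+u^{-1}\hat I_{\dot\gamma(t)}z(t)=0 .
\end{equation}
We need three properties of the operator $\hat I_\phi$, which are visible in \cite[\S1.1]{CFW}. It is local. It kills the chain $1$ if $\phi$ is a $2$-cochain. Finally, $uL_\phi=[b_\star+uB,\hat I_\phi]$ if $\phi$ is a cocycle. Hence the solution operator $P_t$ of \eqref{e-GM}, which exists by $\hbar$-adic iteration, is a local chain map with $P_t(1)=1$.

\subsection{The character map}\label{ss-2}
The \emph{character map} is induced by
\[
\chi^\pi=e^{\iota_\pi/u}\circ\mV_0^\pi\colon PC_\bullet(A_\hbar)\to(\Omega^{-\bullet}((u))[[\hbar]],ud).
\]
We write
\[
\kappa(\pi)=[\chi^\pi(1)]=\sum_{k\text{ even}}u^{k/2}\kappa_k(\pi),\qquad \kappa_k(\pi)\in H^k(M)[[\hbar]].
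\]
Note that $\kappa(\pi)\equiv\kappa(0)$ modulo $\hbar$ and that $\kappa_0(0)=1$. The next lemma is a sheaf version of Goodwillie's rigidity theorem \cite{Go}; compare \cite{BNT} and the introduction of \cite{DTT2}.

\begin{lemma}\label{l-cup}
Every star product determines an isomorphism
\[
\ch\colon PH_\bullet(A_\hbar)\to H^{-\bullet}(M,\R[[\hbar]])((u)).
\]
It is invariant under equivalences of star products, constant on horizontal families, and equal to Connes' isomorphism for the undeformed product. For every local formality morphism, $\chi^\pi=\kappa(\pi)\cdot\ch$ on homology.
\end{lemma}

\begin{proof}
The source and target of $\chi^\pi$ are the global sections of complexes $\mathcal P$ and $\mathcal W$ of fine sheaves. Since $M$ has finite cohomological dimension, their global sections compute hypercohomology. Let $K$ be the constant sheaf $\R[[\hbar]][u^{\pm1}]$, and let $i\colon K\to\mathcal P$ and $j\colon K\to\mathcal W$ be the $K$-linear maps sending $1$ to $1$. On a ball they are quasi-isomorphisms modulo $\hbar$, by the HKR theorem and the Poincar\'e lemma. By completeness they are quasi-isomorphisms. Put $\ch=H(j)H(i)^{-1}$.

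Equivalences and the operators $P_t$ are $K$-linear maps of complexes of sheaves that fix $1$. So they commute with $i$ and preserve $\ch$. Connes' map composed with $i$ is $j$. Finally, $\chi^\pi\circ i$ is $j$ followed by multiplication with the closed form $\chi^\pi(1)$.
\end{proof}

We say that the character map is \emph{compatible with the Gauss--Manin connection} along $\pi(t)$ if the class of $\chi^{\pi(t)}z(t)$ is constant for every horizontal family of cycles. The family $z(t)=1$ is horizontal. So, by the lemma, compatibility holds if and only if $\kappa(\pi(t))$ is constant.

\subsection{Dependence on parameters and on the morphism}\label{ss-3}
Let
\[
\hat A_u(M)=\Bigl[\det\nolimits^{1/2}\Bigl(\frac{uR/2}{\sinh(uR/2)}\Bigr)\Bigr],
\]
where $R$ is the curvature of a connection on $TM$.

\begin{thm}\label{t-universal}
For every universal formality morphism, every manifold with a torsion-free connection and every formal Poisson structure $\pi$,
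\[
\chi^\pi=\hat A_u(M)\cdot\ch
\]
on periodic cyclic homology. In particular, the character map is compatible with the Gauss--Manin connection along every family and sends $1$ to $\hat A_u(M)$. It depends on the morphism only through the star product.
\end{thm}

In the next theorem nothing is assumed about the morphism beyond locality. As in Tsygan's conjecture, $\pi=\hbar\varpi$ for an ordinary Poisson structure $\varpi$.

\begin{thm}\label{t-local}
Let $(\mU,\mV)$ be a local formality morphism on $M$ and $\varpi$ a Poisson structure. Then $\kappa_k(\hbar\varpi)=\kappa_k(0)$ under any one of the following conditions.
\begin{enumerate}
\item $k\le2$.
\item $\varpi$ is regular.
\item $\varpi$ is preserved by a nowhere vanishing vector field.
\item There is a Poisson vector field $Z$, possibly zero, such that for each $r\le k/2$ the set
\[
\Sigma_r=\{x:\operatorname{rank}\varpi_x=r,\ Z_x\in\operatorname{im}\varpi_x^\sharp\}
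\]
lies in a countable union of submanifolds of codimension $>k-2r$.
\item $M$ and $\varpi$ are real analytic, and condition \textup{(4)} holds on a complexification of $M$ for the holomorphic extensions of $\varpi$ and of an analytic $Z$. Here ranks are complex and codimensions are real.
\end{enumerate}
\end{thm}

\begin{corollary}\label{c-local}
For every local formality morphism, $\chi^{\hbar\varpi}=\kappa(0)\cdot\ch$ in each of these cases:
\begin{itemize}
\item $\nu\le3$;
\item $\varpi$ is regular;
\item $\varpi$ has rank $>\nu/2$ everywhere;
\item $\varpi$ is log symplectic;
\item $\varpi$ is real analytic with holonomic complexification.
\end{itemize}
So the character map is compatible with the Gauss--Manin connection along any family of such structures, and along $t\hbar\varpi$.
\end{corollary}

\begin{proof}
Only even $k\le\nu$ occur, so the first three cases follow from (1), (2), and (4) with $Z=0$. In the last two cases let $Z$ be the modular vector field of a density, analytic in the last case. For a log symplectic structure, $Z$ is transverse to the leaves in the degeneracy locus \cite{GMP}, so $\Sigma_r$ is empty for $r<\nu$. A holonomic Poisson manifold has locally finitely many leaves to which $Z$ is tangent \cite[\S3.2]{PS}. Then $\Sigma_r$ is a countable union of leaves of real codimension $2\nu-2r>k-2r$, and (5) applies.
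\end{proof}

What remains open is the equality $\kappa_k(\hbar\varpi)=\kappa_k(0)$ for a non-universal morphism when $k\ge4$ and $\varpi$ satisfies none of (2)--(5). We know of no counterexample.

\subsection{The image of the cycle $1$}\label{ss-4}
Theorem \ref{t-local} comes from a statement about the Schouten bracket alone.

\begin{defi}
A \emph{local cocycle of degree $k$ and weight $w$} is a Chevalley--Eilenberg cocycle $c=(c_n)_{n\ge0}$ of $T^{\bullet+1}$ with values in the trivial module $(\Omega^\bullet,d)$, with the following properties. The $c_n$ are polydifferential operators. For $\gamma_i\in T^{j_i}$, the form $c_n(\gamma_1,\dots,\gamma_n)$ has degree $k+\sum(j_i-2)$, and it vanishes unless $\sum(j_i-1)=w$.
\end{defi}

The form degree of $c_n$ is $k+w-n$, so only finitely many $c_n$ are nonzero. For a Poisson structure $\varpi$, the form $c(\varpi)=\sum_nc_n(\varpi,\dots,\varpi)/n!$ is closed of degree $k$.

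\begin{proposition}\label{p-cocycle}
Every local formality morphism determines local cocycles $c^{k,w}$ such that $\kappa_k(\hbar\varpi)=\sum_{w\ge0}\hbar^w[c^{k,w}(\varpi)]$ for all Poisson structures $\varpi$.
\end{proposition}

\begin{proposition}\label{p-vanish}
Let $c$ be a local cocycle of degree $k\ge0$ and weight $w>0$. Under any one of the conditions \textup{(1)--(5)}, the form $c(\varpi)$ is exact.
\end{proposition}

Both propositions are proved in Section \ref{s-4}. Since the term $w=0$ is $\kappa_k(0)$, together they give Theorem \ref{t-local}. On a manifold admitting a symplectic form we also determine $\kappa(0)$ for an arbitrary local morphism: it equals $e^{u\beta}\hat A_u(M)$ for some $\beta\in H^2(M)$ (Proposition \ref{p-symp}).

\section{Special case: Products with a line}\label{s-2}

The following lemma uses only locality.

\begin{lemma}\label{l-line}
Let $(\mU,\mV)$ be a local formality morphism on $M\times\R$. Let $\pi$ be a formal Poisson structure on $M$, viewed on $M\times\R$. Then $\kappa(\pi)=\kappa(0)$.
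\end{lemma}

\begin{proof}
Let $s$ be the coordinate on $\R$, and let $f(s)$ equal $1$ near $s=0$ and $0$ near $s=1$. Since $s$ is a Casimir function, $f\pi$ is a formal Poisson structure. The closed form $\chi^{f\pi}(1)$ agrees with $\chi^\pi(1)$ near $M\times\{0\}$ and with $\chi^0(1)$ near $M\times\{1\}$. The two slices are homotopic, and each inclusion is a homotopy equivalence.
\end{proof}

\begin{proposition}\label{p-const}
For a universal formality morphism, $\kappa(\pi)=\kappa(0)$ for every $M$ and every formal Poisson structure $\pi$.
\end{proposition}

\begin{proof}
Give $M\times\R$ the product connection. At each order in $\hbar$, the form $\chi^\pi(1)$ is a combination of contractions of the tensors $\nabla^i\pi$ and $\nabla^iR$. On $M\times\R$ these tensors have components only along $M$, and these components are the same as on $M$. So the form $\chi^\pi(1)$ on $M\times\R$ is the pull-back of the one on $M$. The same holds for $\chi^0(1)$, and Lemma \ref{l-line} applies.
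\end{proof}

\section{The character map for $\pi=0$}\label{s-3}

We compare an arbitrary morphism with the one for which the answer is known. The cyclic Shoikhet--Dolgushev morphism $(\mU',\mV')$, globalized over $\R[[u]]$ with polydifferential homotopy inverses, is a local formality morphism \cite{W1,CFW}. By \cite[Corollary 1.5]{CFW} it satisfies $\kappa'(\pi)=\hat A_u(M)$ for all $\pi$. The comparison uses the cycle of top degree on a symplectic manifold, as in the algebraic index theorem \cite{BNT}.

\begin{proposition}\label{p-symp}
If $M$ admits a symplectic form, then every local formality morphism on $M$ satisfies $\kappa(0)=e^{u\beta}\hat A_u(M)$ for some $\beta\in H^2(M)$.
\end{proposition}

\begin{proof}
Let $\nu=2n$, and let $\omega$ be a symplectic form with inverse $\varpi$, normalized by $\iota_\varpi\omega=n$. By Kontsevich's classification \cite{K}, the star product that $\mU$ attaches to $\hbar\varpi$ is equivalent to the one that $\mU'$ attaches to some $\hbar\varpi'$, with $\varpi'=\varpi+O(\hbar)$. We identify the two algebras, which does not affect $\ch$. Let $\omega'=\omega+O(\hbar)$ be the inverse of $\varpi'$.

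The complex $(\Omega^{-\bullet}[[u,\hbar]],L_{\hbar\varpi}+ud)$ vanishes in degrees below $-2n$. In degree $-2n$ it consists of the forms $g\omega^n$, and such a form is a cycle if and only if $dg\wedge\omega^{n-1}=0$. So its homology in this degree is $\R[[\hbar]]\omega^n$. The same holds for $\varpi'$ and $\omega'$. Since both morphisms give quasi-isomorphisms, there is a negative cyclic class $z$ that $\mV$ sends to $\omega^n/n!$ and $\mV'$ sends to $g\,\omega'^n/n!$, with $g\in\R[[\hbar]]$ invertible.

We have $e^{\hbar\iota_\varpi/u}\omega^n/n!=(\hbar/u)^ne^{u\omega/\hbar}$, and likewise for $\omega'$. Lemma \ref{l-cup} therefore gives
\[
\kappa(\hbar\varpi)\,\ch(z)=(\hbar/u)^ne^{u[\omega]/\hbar},\qquad
\hat A_u(M)\,\ch(z)=g\,(\hbar/u)^ne^{u[\omega']/\hbar}.
\]
After inverting $\hbar$ we obtain $\kappa(\hbar\varpi)=g^{-1}e^{u[\omega-\omega']/\hbar}\hat A_u(M)$. Both sides are power series in $\hbar$. Set $\hbar=0$ and use $\kappa_0(0)=1$.
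\end{proof}

\begin{proof}[Proof of Theorem \ref{t-universal}]
By Lemma \ref{l-cup} and Proposition \ref{p-const}, it suffices to show that $\kappa(0)=\hat A_u(M)$.

We first recall the standard argument (see \cite{KMS}) that the form $\mV_0(1)$ is a universal polynomial in the forms $\tr R^j$. At the origin of normal coordinates it is a combination of contractions of the derivatives $\p_{l_1}\cdots\p_{l_j}\Gamma^a_{bc}$, $j\ge1$, with the $k$ free indices alternated. A monomial with $r$ factors has $r$ upper and at least $3r$ lower indices, so $k\ge2r$. Each factor is symmetric in $b,c$ and in the $l$'s, so it carries at most two free indices. Hence every factor has $j=1$ and exactly two free indices, namely $l_1$ and one of $b,c$. Alternating them gives the curvature matrix, and the remaining contractions are traces.

The forms $\tr R^j$ are exact for odd $j$. Thus $\kappa(0)$ is a universal polynomial in the Pontryagin classes, and $\kappa_2(0)=0$. On a symplectic manifold Proposition \ref{p-symp} then forces $\beta=0$, so $\kappa(0)=\hat A_u(M)$ there. A polynomial of degree $4j$ in the Pontryagin classes is determined by its values on the products $\C P^{2j_1}\times\dots\times\C P^{2j_l}$ with $\sum j_i=j$ \cite{Th}. These manifolds are symplectic, which proves the theorem.
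\end{proof}

\section{Local cocycles of positive weight}\label{s-4}

\subsection{Proof of Proposition \ref{p-cocycle}}
An $L_\infty$-morphism from the trivial module $\R$ to a module is a Chevalley--Eilenberg cocycle of degree zero with values in that module. We compose three morphisms of $T^{\bullet+1}$-modules:
\[
\R\longrightarrow PC_\bullet(A)\xrightarrow{\ \mV\ }\Omega^{-\bullet}((u))\longrightarrow\Omega^{-\bullet}((u))_{\rm triv}.
\]
The first is the pull-back by $\mU$ of the morphism in Lemma \ref{l-unit}. The target of the last carries the differential $ud$ and the trivial action, and its Taylor components are those of $\gamma\mapsto e^{\iota_\gamma/u}$. Its $L_\infty$-relation is the identity
\[
e^{-\iota_\gamma/u}\,ud\,e^{\iota_\gamma/u}=ud+L_\gamma+\tfrac1{2u}[L_\gamma,\iota_\gamma],
\]
combined with the Cartan formula for $[L_\gamma,\iota_\gamma]$.

The composite has polydifferential components. On inputs $\gamma_i\in T^{j_i}$, put $\sigma=\sum(j_i-2)$. The value is then a sum, over even $k$, of $u^{k/2+\sigma}$ times a form of degree $k+\sigma$. The cocycle equation preserves both $k$ and $w=\sum(j_i-1)$. So the composite splits into local cocycles $c^{k,w}$.

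On bivector fields $\mU$ takes values in $2$-cochains, where the higher components of the first morphism vanish. Hence the value of the composite at $\hbar\varpi$ is $\chi^{\hbar\varpi}(1)$. \qed

\subsection{Maurer--Cartan elements with parameters}
From now on $c$ is a local cocycle of degree $k$ and weight $w$. We shall evaluate it on more general objects than Poisson structures.

Let $p\colon S\to M$ be a smooth map. Let $\mT^{i,j}$ be the space of sections of $\wedge^iT^*S\boxtimes\wedge^jTM\otimes\C$ over $S\times M$, modulo those vanishing to infinite order on the graph of $p$. Equivalently, these are $i$-forms on $S$ with values in jets of complex $j$-vector fields. The \emph{value} of an element is its restriction to the graph. With total degree $i+j$, the wedge product, the Schouten bracket along $M$ and the differential $d_S$ along $S$ make $\mT$ a differential Gerstenhaber algebra.

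The operators $c_n$ act on $\mT$ in the $M$-variable and produce jets of forms on $S\times M$. Pulling these back to the graph turns $d_S+d_M$ into $d$. So $c$ extends to a cocycle of the differential graded Lie algebra $\mT[1]$, with values in the trivial module $\Omega^\bullet(S,\C)$.

Let $m\in\mT$ be of total degree $2$ with $d_Sm+\frac12[m,m]=0$. Then $D_m=d_S+[m,\cdot]$ is a differential and a derivation of both operations. Define the finite sums
\[
c(m)=\sum_n\frac{c_n(m,\dots,m)}{n!},\qquad
\p_\gamma c(m)=\sum_n\frac{c_{n+1}(\gamma,m,\dots,m)}{n!},
\]
and define $\p^2_{\gamma,\gamma'}c(m)$ in the same way. A Poisson structure $\varpi$, taken constant along $S$, is such an element $m$, and then $c(m)=p^*c(\varpi)$. Let $E$ be the operator that multiplies $\mT^{i,j}$ by $j-1$.

\begin{lemma}\label{l-calc}
The form $c(m)$ is closed, and the following hold.
\begin{enumerate}
\item[(a)] If $\gamma$ is a $D_m$-cocycle, then $\p_\gamma c(m)$ is closed. It is exact if $\gamma$ is a coboundary or the bracket of two cocycles.
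\item[(b)] $Em$ is a cocycle, and $\p_{Em}c(m)=w\,c(m)$.
\item[(c)] If $m(\lambda)$ is a polynomial family of Maurer--Cartan elements, then $[c(m(\lambda))]$ is a polynomial in $\lambda$ with derivative $[\p_{\dot m(\lambda)}c(m(\lambda))]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Twisting $c$ by $m$ gives a cocycle of $(\mT[1],D_m)$. The first three components of its cocycle equation are $dc(m)=0$ and
\begin{align}
d\,\p_\gamma c(m)&=\pm\p_{D_m\gamma}c(m),\label{e-1}\\
d\,\p^2_{\gamma,\gamma'}c(m)&=\pm\p^2_{D_m\gamma,\gamma'}c(m)\pm\p^2_{\gamma,D_m\gamma'}c(m)\pm\p_{[\gamma,\gamma']}c(m).\label{e-2}
\end{align}
This gives (a). The operator $E$ is a derivation of the bracket and commutes with $d_S$. Applying it to the Maurer--Cartan equation gives $D_mEm=0$, and the rest of (b) is the definition of the weight. Part (c) is the chain rule.
\end{proof}

\subsection{Regular Poisson structures}\label{ss-regular}
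As in \cite[\S2]{CFW}, we replace $\varpi$ by a cohomologous cocycle with values in Casimir functions. The argument there needs special choices in the globalization. We use a differential equation instead.

Take $S=M$ and $p=\mathrm{id}$. On jets of multivector fields tangent to the leaves, $[\varpi,\cdot]$ is isomorphic to the leafwise de Rham differential. It is $\Omega^\bullet(S)$-linear. By the formal Poincar\'e lemma and a partition of unity on $S$, it is exact in positive multivector degree. So we can choose $X_0\in\mT^{0,1}$, tangent to the leaves, and $X_1\in\mT^{1,0}$ with
\[
[\varpi,X_0]=\varpi,\qquad[\varpi,X_1]=-d_SX_0 .
\]
Put $X=X_0+X_1$ and $\zeta=\varpi-D_\varpi X=-d_SX_1\in\mT^{2,0}$. Then $d_S\zeta=0$ and $[\varpi,\zeta]=0$. Thus $\zeta$ is constant along the leaves, and $[\zeta,X]=0=[\zeta,\zeta]$.

It follows that $m(\lambda)=\varpi+\lambda\zeta$ is a Maurer--Cartan element, and
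\[
Em(\lambda)=\varpi-\lambda\zeta=(1-\lambda)\zeta+D_{m(\lambda)}X .
\]
By Lemma \ref{l-calc}, the polynomial $g(\lambda)=[c(m(\lambda))]$ satisfies $wg=(1-\lambda)g'$. If $g$ had degree $n$ and leading coefficient $a\ne0$, this would give $(w+n)a=0$, which is impossible for $w>0$. So $g=0$, and $c(\varpi)$ is exact. This proves case (2) of Proposition \ref{p-vanish}.

\subsection{Nowhere vanishing cocycles}
The next proposition is the main technical step. We degenerate a Maurer--Cartan element until one formal coordinate becomes a Casimir function, and then rescale by that coordinate. A related geometric construction is used in \cite{CM} to cut off Poisson structures.

\begin{proposition}\label{p-key}
Let $m\in\mT$ be a Maurer--Cartan element. Let $v=v_0+v_1$ be a $D_m$-cocycle, with $v_0\in\mT^{0,1}$ and $v_1\in\mT^{1,0}$. If the value of $v_0$ is nowhere zero and $w\ne0$, then $c(m)$ is exact.
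\end{proposition}

\begin{proof}
\emph{Step 1: removing $v_1$.} The operator $[v_0,\cdot]$ is surjective on $\mT^{i,0}$. Indeed, locally on $S$ one solves $v_0(f)=g$ order by order in a coordinate on which the value of $v_0$ is nonzero, and one patches the solutions with a partition of unity on $S$. Choose $h\in\mT^{1,0}$ with $[h,v_0]=-v_1$.

Since $h$ has positive form degree, the gauge transforms $m(\lambda)=e^{\lambda h}\cdot m$ form a polynomial family. Its derivative is the coboundary $-D_{m(\lambda)}h$, so $[c(m(\lambda))]$ is constant. The isomorphism $e^{\operatorname{ad}h}$ carries $D_m$ to $D_{m(1)}$, and it carries $v$ to $v_0$ because functions commute. We may therefore assume that $v=v_0$. Choose $q\in\mT^{0,0}$ with $[v,q]=1$.

\emph{Step 2: making $q$ a cocycle.} Put $\theta=D_mq$. Applying $D_m$ to $[v,q]=1$ and to $[q,q]=0$ gives $[v,\theta]=0$ and $[\theta,q]=0$. Hence we can choose the sign in $\eta=\pm v\wedge\theta$ so that $[\eta,q]=\theta$. The Leibniz rule, together with $[v,v]=0$ and $v\wedge v=0$, gives
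\[
D_m\eta=0,\qquad[\eta,v]=0,\qquad[\eta,\eta]=0 .
\]
So $m(\lambda)=m-(1-\lambda)\eta$ is a family of Maurer--Cartan elements with $m(1)=m$. It satisfies
\[
D_{m(\lambda)}v=0,\qquad D_{m(\lambda)}q=\lambda\theta,\qquad D_{m(\lambda)}(qv)=\pm\lambda\eta .
\]
Thus $\dot m(\lambda)=\eta$ is a coboundary for $\lambda\ne0$. The polynomial $[c(m(\lambda))]$ is therefore constant, and we may replace $m$ by $m(0)$.

\emph{Step 3: the weight.} Now both $v$ and $q$ are $D_m$-cocycles. Applying $E$ to $D_mv=0$ gives $[Em,v]=0$. Therefore
\[
Em=[v,\,q\,Em]
\]
is the bracket of two cocycles. By Lemma \ref{l-calc}, $w\,c(m)=\p_{Em}c(m)$ is exact.
\end{proof}

Case (3) of Proposition \ref{p-vanish} follows by taking $S=M$, $m=\varpi$, and $v$ the given vector field.

\subsection{General position}
Assume condition (4), and let
\[
\mathcal Z=\{(x,\alpha)\in T^*M\otimes\C:\ Z_x+\varpi_x^\sharp\alpha=0\}.
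\]
Near a point where $\varpi$ has rank $r$, some $r$ complex components of $Z+\varpi^\sharp\alpha$ have independent derivatives in $\alpha$. They cut out a submanifold of real codimension $2r$ that contains $\mathcal Z$ there and projects submersively to $M$. Moreover, the points of $\mathcal Z$ at which the rank is $r$ lie over $\Sigma_r$. By (4), $\mathcal Z$ is therefore contained in a countable union of submanifolds of codimension $>k$.

The space $H_k(M,\R)$ is spanned by maps $p\colon S\to M$ from closed oriented $k$-manifolds \cite{Th}. By transversality, after a homotopy such a map has a lift $(p,\alpha)\colon S\to T^*M\otimes\C$ that avoids $\mathcal Z$. Choose $f\in\mT^{0,0}$ such that $[\varpi,f]$ has the value $\varpi^\sharp\alpha$. Then
\[
v=Z+D_\varpi f
\]
is a cocycle whose vector field component has nowhere zero value. Proposition \ref{p-key} gives $\int_Sp^*c(\varpi)=0$. This proves case (4).

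For case (5), shrink the complexification $M_\C$ so that it has a smooth deformation retraction $\rho$ onto $M$. Consider the bundle of $\infty$-jets of holomorphic functions on $M_\C$, and the pull-back by $\rho$ of the bundle of complex $\infty$-jets of functions on $M$. These are bundles of formal power series algebras, and they agree over $M$. By homotopy invariance, this identification extends to an isomorphism over $M_\C$.

Take $S=M_\C$ and $p=\rho$. The canonical flat connection on holomorphic jets becomes $d_S+[a,\cdot]$ for some $a\in\mT^{1,1}$, and the pull-back of $a$ to $M$ is zero. The jets of the holomorphic extensions of $\varpi$ and $Z$ are flat. So $m=\varpi+a$ is a Maurer--Cartan element and $Z$ is a $D_m$-cocycle. The closed form $c(m)$ restricts to $c(\varpi)$ on $M$. Now repeat the preceding argument, with the holomorphic cotangent bundle of $M_\C$ in place of $T^*M\otimes\C$ and with the pull-backs of $m$ along maps from closed $k$-manifolds to $M_\C$. It shows that all periods of $c(m)$ vanish. This proves case (5).

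\subsection{Degrees at most two}
It remains to prove case (1). Only $k=0$ and $k=2$ are needed for Theorem \ref{t-local}, but the proof for $k=2$ also covers $k=1$.

Let $k=0$. By \ref{ss-regular}, the function $c(\varpi)$ vanishes on every open set on which $\varpi$ is regular. The union of these sets is dense, so $c(\varpi)=0$.

Let $k\in\{1,2\}$ and $\nu\ge2$; for smaller $\nu$ we have $\varpi=0$. By \eqref{e-1}, after adjusting signs, $\Phi(\gamma)=\p_\gamma c(\varpi)$ is a chain map from $(T^\bullet,[\varpi,\cdot])$ to $(\Omega^{\bullet+k-2},d)$. It is given by differential operators, and $\Phi(\varpi)=\pm w\,c(\varpi)$. It suffices to show that $\Phi$ is null-homotopic.

We use the algebraic Poincar\'e lemma \cite{An}: for a vector bundle $F$, the sequence
\[
0\to\mathrm{Diff}(F,\Omega^0)\xrightarrow{d}\dots\xrightarrow{d}\mathrm{Diff}(F,\Omega^\nu)\to\mathrm{Hom}(F,\wedge^\nu T^*M)\to0
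\]
is exact, the last map being integration by parts. If $k=1$, then $\Phi$ sends $T^\nu$ to closed $(\nu-1)$-forms, and descending induction on the degree gives a null-homotopy. If $k=2$, the restriction of $\Phi$ to $T^\nu$ determines a section $e$ of $(\wedge^\nu T^*M)^{\otimes2}$. The same induction gives a null-homotopy provided that $e=0$.

By density, it is enough to show that $e=0$ on a chart in which $\varpi$ has constant coefficients. Let $X$ be a Poisson vector field on the chart and let $\gamma\in T^\nu$ have compact support there. By \eqref{e-2}, $\Phi([X,\gamma])$ has a compactly supported primitive. Thus $\int e([X,\gamma])=0$ for all such $\gamma$, that is, $L_Xe=0$. Taking translations for $X$, we see that $e$ has constant coefficients.

If $\varpi$ is degenerate on the chart, take $X=y\p_y$ for a Casimir coordinate $y$. This gives $2e=0$.

If $\varpi$ is symplectic on the chart, let $\Psi$ be the standard isomorphism from the Poisson complex to the de Rham complex, with $\Psi(1)=1$. For a suitable constant $\lambda$, the section attached to $\Phi-\lambda\Psi$ is zero. So $\Phi-\lambda\Psi$ is null-homotopic, and $\lambda=\Phi(1)$. Since the function $1$ is central, inserting it into $c$ gives a local cocycle $c'$ of degree $0$ and weight $w+1$, and $\Phi(1)=\pm c'(\varpi)$. This vanishes by the case $k=0$. Hence $\lambda=0$ and $e=0$.

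This completes the proof of Proposition \ref{p-vanish}, and with it that of Theorem \ref{t-local}. \qed

\section{Relation to the index theorem}\label{s-5}

The index theorem of Tamarkin and Tsygan \cite{TT} is derived in \cite[\S5]{CFW} for the Shoikhet--Dolgushev morphism. It holds for all universal morphisms. Let $M$ be compact, with a volume form $\mathrm{vol}$ such that $L_\pi\mathrm{vol}=0$. For $z\in PH_0(A_\hbar)$ put $I(z)=\int_M\mV_0^\pi(z)\wedge\mathrm{vol}$, where the component of top degree is integrated.

\begin{thm}
For every universal formality morphism,
\[
I(z)=\int_M\hat A_u(M)\,\ch(z)\wedge e^{-\iota_\pi/u}\mathrm{vol}.
\]
For an arbitrary local formality morphism and $\pi=\hbar\varpi$ as in Corollary \ref{c-local}, the same formula holds with $\kappa(0)$ in place of $\hat A_u(M)$.
\end{thm}

\begin{proof}
We have $\mV_0^\pi=e^{-\iota_\pi/u}\chi^\pi$, and $(\iota_\pi^j\alpha)\,\mathrm{vol}=\alpha\wedge\iota_\pi^j\mathrm{vol}$ for a $2j$-form $\alpha$. So $I(z)=\int_M\chi^\pi(z)\wedge e^{-\iota_\pi/u}\mathrm{vol}$. The last factor is closed because $L_\pi\mathrm{vol}=0$. Now apply Theorem \ref{t-universal} or Corollary \ref{c-local}.
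\end{proof}

\appendix
\section{The cycle $1$ as a morphism of modules}

It is known that the action of cochains on cyclic chains becomes homotopically trivial once $u$ is inverted; see \cite{DTT2}. We prove directly the special case that we need.

\begin{lemma}\label{l-unit}
There is an $L_\infty$-morphism $s\colon\R\to PC_\bullet(A)$ of $C^{\bullet+1}(A)$-modules with $s_0=1$ and the following property. For $n\ge1$, $s_n(\phi_1,\dots,\phi_n)$ is a finite sum of chains whose entries are either $1$ or are built from the $\phi_i$ by multiplication and substitution. It vanishes unless some $\phi_i$ is a $0$-cochain.
\end{lemma}

\begin{proof}
Write the Chevalley--Eilenberg differential as $D+\delta$. Here $D$ preserves the number of arguments, and comes from $b+uB$ and the Hochschild differential on the arguments. The part $\delta$ raises that number by one, and comes from the action and the bracket.

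Given symbols $\phi_1,\dots,\phi_n$ with prescribed arities, let $F$ be the initial non-unital associative algebra with these multilinear operations. It is spanned by terms such as $\phi_1(\phi_2,\phi_3)\phi_4$, and every term contains a symbol of arity $0$. The symbols act as normalized cochains on $\R1\oplus F$. A \emph{formula} assigns to each choice of arities a chain of $\R1\oplus F$ with coefficients in $\R[u^{\pm1}]$. It must be linear in each symbol, and graded symmetric under permutations of the symbols. Formulas can be evaluated on the cochains of any unital algebra, and $D$ and $\delta$ act on formulas compatibly with evaluation.

We claim that for $n\ge1$ the complex of formulas with differential $D$ is acyclic. The chains involved are combinations of $(t_1,\dots,t_r)$ and $(1,t_1,\dots,t_r)$, where the $t_i$ are terms and $1\le r\le n$. Filter them by $r$. On the associated graded complex we have $D=\p+D'$, where $D'$ comes from the Hochschild differential on the symbols and
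\[
\p(t)=u\,\bigl(1,(1+\tau+\dots+\tau^{r-1})t\bigr),\qquad\p(1,t)=\pm(1-\tau)t .
\]
Here $t=(t_1,\dots,t_r)$, and $\tau$ is the signed cyclic permutation. Thus $\p$ is the Tate differential of the cyclic group of order $r$. Over $\R$ it has a contracting homotopy whose components are polynomials in $\tau$, and this homotopy anticommutes with $D'$. The filtration is finite, so the claim follows.

Start with $s_0=1$. Inductively, $\delta s_{n-1}$ is a $D$-closed formula, so we can solve $Ds_n=-\delta s_{n-1}$. The sum of the $s_n$ is the required cocycle. If no symbol has arity $0$, then $F=0$, which gives the last assertion.
\end{proof}

\end{document}
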